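\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\hb}{\overline{h}}
\newcommand{\qb}{\overline{q}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\newest}{\sigma^{\textnormal{\textsc{newest}}}}
\newcommand{\random}{\sigma^{\textnormal{\textsc{random}}}}
\newcommand{\dyn}{\Pi^{\textnormal{\textsc{dynamic}}}}
\newcommand{\hist}{\Pi^{\textnormal{\textsc{history}}}}
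\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Pricing against Recent Reviews:\\ The Exact Cost of Newest First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When customers read only a few reviews, showing the newest ones first earns less than showing a random sample. Baek, Dinev and Lykouris proved that under optimal dynamic pricing this \emph{Cost of Newest First} is at most $2/\alpha$, where $\alpha$ is the probability that a customer's idiosyncratic valuation is non-negative. Their examples approach $4/3$. We show that the worst case is exactly $1+1/\alpha$, for every $\alpha$ and every number of reviews read. This follows from a closed formula for the worst case at each product quality and each belief rule. We also find the exact worst case for $\lambda$-regular valuations for all $\lambda\in[0,1]$. Under a monotone hazard rate it is $e^{\alpha/e}/\alpha$.

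We then ask which assumptions these constants need. They are achieved by prices that use no knowledge of the quality. For risk-neutral customers they also hold when quality changes over time, and against every rating-oblivious randomization over recent reviews. They fail under self-selection bias, where the cost is unbounded even with dynamic pricing. At a fixed price, we prove that the Cost of Newest First survives self-selection when customers read one review, and that it can reverse when they read two.
\end{abstract}

\section{Introduction}

Online shoppers seldom read more than a handful of reviews, so the rule that decides which reviews come first affects what they buy. Baek, Dinev and Lykouris \cite{BDL} showed that a widely used rule, Newest First, has a built-in bias. A negative review discourages purchases, and only a purchase can displace it, so it stays on top longer than a positive review. They measure the effect by the \emph{Cost of Newest First} (CoNF): the revenue under a random ordering divided by the revenue under Newest First.

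With a single fixed price the CoNF is unbounded. The main result of \cite{BDL} on pricing is that prices which respond to the displayed reviews bring it down to at most $2/\alpha$. Here $\alpha$ is the fraction of customers whose idiosyncratic valuation is non-negative. Their lower bound is $4/3$. This leaves two questions:
\begin{center}\emph{
How much can Newest First cost when prices respond to reviews?\\
Which features of the market does the answer depend on?}
\end{center}

We work in their model (Section~\ref{sec:model}). Each customer reads $c$ reviews, forms an estimate of the product's quality $\mu$, and adds an idiosyncratic valuation $\Theta$. A customer who finds the total at least as large as the price buys and writes a review. We let $H$ denote the estimate formed from $c$ independent reviews.

\subsection{Our contribution}

\paragraph{The exact cost under dynamic pricing.}
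Fix $c$, $\mu$, the belief rule and $\alpha$. We prove that the worst CoNF over all valuation distributions is
\[
1+\frac{D}{\alpha},\qquad\text{where}\quad D=\frac{\E|H-\E H|}{2\,\E H}<1
\]
(Theorem~\ref{thm:main}). The worst case over all instances is therefore $1+1/\alpha$. It is approached for every $c$, even by risk-neutral customers whose prior mean is correct (Corollary~\ref{cor:main}). So the bound of \cite{BDL} is optimal at $\alpha=1$ and is not optimal at any $\alpha<1$. Letting prices depend on the whole history changes none of these values.

\paragraph{The exact cost for regular valuations.}
The $\lambda$-regular distributions range from monotone hazard rate (MHR, $\lambda=0$) to Myerson-regular ($\lambda=1$). For each $\lambda$, $\alpha$ and belief distribution, we reduce the worst case to a maximization in one variable (Theorem~\ref{thm:reg}). Over all instances it equals
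\begin{equation}\label{eq:C}
C(\lambda,\alpha)=\frac1\alpha\Big(1+\lambda\alpha(1-\lambda)^{(1-\lambda)/\lambda}\Big)^{1/\lambda}
\end{equation}
(Theorem~\ref{thm:const}). The endpoints are $C(0,\alpha)=e^{\alpha/e}/\alpha$ and $C(1,\alpha)=1+1/\alpha$. For non-negative MHR valuations the answer is $e^{1/e}\approx1.445$.

\paragraph{Assumptions that can be dropped.}
The optimal prices in \cite{BDL} depend on $\mu$. We achieve the optimal constants with prices that do not (Theorem~\ref{thm:oblivious}). Suppose next that the estimate is affine in the number of positive reviews, as the posterior mean is. Then the constants hold for any quality process that has a long-run average (Theorem~\ref{thm:nonstat}). With constant quality, they also hold when the benchmark is the best rating-oblivious randomization over recent reviews (Theorem~\ref{thm:window}). The last statement is false for general estimates (Proposition~\ref{prop:pinned}).

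\paragraph{Self-selection bias.}
If a rating reflects the reviewer's own taste, no constant bound holds under dynamic pricing (Theorem~\ref{thm:ss-unbounded}). At a fixed price, the CoNF still exists when $c=1$ (Theorem~\ref{thm:ss-exists}), but Newest First can be strictly better when $c=2$ (Proposition~\ref{prop:ss-reverse}). The interaction with self-selection is simulated in \cite{BDL} and posed there as an open question.

\subsection{Managerial Implications}
\begin{enumerate}
\item \textbf{The spread of beliefs limits the loss.} A platform that knows $D$ and $\alpha$ can bound its loss without estimating the rest of the demand curve.
\item \textbf{A constant markup is enough.} For regular demand, adding one fixed amount to the customer's current estimate gives the best possible worst-case guarantee.
\item \textbf{Pricing does not always substitute for reordering.} When ratings mix taste with quality, every pricing policy under Newest First can be far worse than one fixed price under a random ordering.
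\end{enumerate}

\subsection{Related Work and Comparison of Results}

\paragraph{Review ordering.}
The model, the CoNF and the optimal revenues under display-dependent prices are due to \cite{BDL}. So is the fact that an optimal policy under Newest First keeps the purchase probability constant. DeCroix, Long and Tong \cite{DLT} found the same structure earlier for a single repeat customer. Self-selection in reviews is studied in \cite{BS,AMMO}, among others, for customers who see the full history or a summary of it.

\paragraph{Quality disclosure.}
The revenue formulas of \cite{BDL} turn the CoNF into the gap in Jensen's inequality for a monopoly revenue function. Gaps of this kind also arise in static quality disclosure. Agrawal, Feng and Tang \cite{AFT} prove a tight factor $1+1/K$ for pooling quality into $K$ equal quantile cells when valuations are non-negative. Their case $K=1$ is the static counterpart of our constant at $\alpha=1$, so we do not claim the number $2$ as a new fact about such gaps. We show that binomial review beliefs realize it. We also obtain the exact value for each belief distribution, for valuations of either sign, and for each regularity class. The mean absolute deviation also appears in the bounds on personalized pricing of Elmachtoub, Gupta and Hamilton \cite{EGH}.

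\paragraph{Tools from pricing and matrix theory.}
We use $\lambda$-regularity in the sense of \cite{SS,GPZ}. The markup in Lemma~\ref{lem:hedge} is the hedged price of Sundararajan and Yan \cite{SY}, who obtained the sale probabilities $1/2$ and $e^{-1/e}$ for non-negative regular and MHR distributions. The lemma extends these to all $\lambda$ and $\alpha$. Theorem~\ref{thm:ss-exists} rests on an inequality of Friedland and Karlin \cite{FK}, whose short proof we include.

\section{Model}\label{sec:model}

One customer arrives in each round $t=1,2,\dots$.

\smallskip\noindent\textbf{Customer behavior.}
Customer $t$ has an idiosyncratic valuation $\Theta_t$, drawn independently from a distribution $\F$ with bounded support. We write $\Fb(\theta)=\Prob[\Theta\ge\theta]$ and assume that $\alpha=\Fb(0)>0$. The customer reads $c$ binary reviews. If $N_t$ of them are positive, the customer's estimate of quality is $h(N_t)$, where $h:\{0,\dots,c\}\to(0,1)$ is strictly increasing. A risk-neutral customer with a $\mathrm{Beta}(a,b)$ prior uses the posterior mean $h(n)=(a+n)/(a+b+c)$. The prior is \emph{correct} if $a/(a+b)=\mu$. The customer buys at price $p_t$ if and only if $\Theta_t+h(N_t)\ge p_t$. We write $I_t$ for the indicator of a purchase.

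\smallskip\noindent\textbf{Review generation.}
A buyer leaves an independent review $X_t\sim\Bern(\mu)$, where $\mu\in(0,1)$. The process starts with an infinite pool of independent $\Bern(\mu)$ reviews.

\subsection{Platform Decisions}

The ordering $\newest$ displays the $c$ latest reviews. The ordering $\random$ displays $c$ fresh independent $\Bern(\mu)$ reviews in each round.

A pricing policy in $\dyn$ is a function of the displayed ratings. The larger class $\hist$ allows bounded, randomized prices that depend on the current display and on the whole past. The \emph{offset} in round $t$ is $\theta_t=p_t-h(N_t)$, so a purchase occurs exactly when $\Theta_t\ge\theta_t$.

\subsection{Revenue and the Cost of Newest First}

For an ordering $\sigma$, a pricing policy $\rho$ and a class $\Pi$, define
\[
\Rev(\sigma,\rho)=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E[p_tI_t],\qquad
\Rev(\sigma,\Pi)=\sup_{\rho\in\Pi}\Rev(\sigma,\rho),\qquad
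\chi(\Pi)=\frac{\Rev(\random,\Pi)}{\Rev(\newest,\Pi)}.
\]
With $N\sim\Bin(c,\mu)$, we put
\[
H=h(N),\qquad \hb=\E H,\qquad D=\frac{\E(H-\hb)^+}{\hb}=\E\big(1-H/\hb\big)^+ .
\]
This agrees with the definition of $D$ in the introduction. The monopoly revenue from a customer whose estimate is $x\ge0$ is
\[
r(x)=\max_{\theta\in\mathbb R}\,(\theta+x)\Fb(\theta)\ \ge 0.
\]
The maximum is attained because $\Fb$ is upper semicontinuous and $\F$ has bounded support.

Sections~\ref{sec:robust} and~\ref{sec:ss} use the following fact. There, a step of the chain is a purchase and $\kappa$ is the long-run purchase rate.

\begin{fact}[{\cite[Appendix B.2]{BDL}}]\label{fact:slow}
Take an irreducible finite Markov chain with stationary distribution $\pi$. Modify it so that in state $z$ it takes its step with probability $q(z)>0$ and otherwise waits. The modified chain has stationary distribution $\kappa\pi(z)/q(z)$, where $\kappa=1/\E_\pi[1/q]$.
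\end{fact}

\section{The Exact Cost of Newest First under Dynamic Pricing}\label{sec:main}

We state the main theorem in Section~\ref{sec:statement}, compute the two optimal revenues in Section~\ref{sec:revenues}, and prove the theorem in Section~\ref{sec:proof}.

\subsection{Worst-Case Cost of Newest First}\label{sec:statement}

Let $\beta=\Prob[\Theta+h(c)>0]$ be the fraction of customers who would pay a positive price after the best possible reviews. Note that $\alpha\le\beta\le1$.

\begin{theorem}\label{thm:main}
Fix $c$, $\mu$, $h$ and $0<\alpha\le\beta\le1$. Over all distributions $\F$ with these values of $\alpha$ and $\beta$,
\[
\sup_{\F}\chi(\dyn)=\sup_{\F}\chi(\hist)=1+\frac{\beta}{\alpha}\,D .
\]
\end{theorem}

Besides the bound $2/\alpha$, \cite[Section 4.1]{BDL} gives the refinement $2\Fb(-u)/\alpha$ for any $u\ge h(c)$. Theorem~\ref{thm:main} is strictly stronger on every instance, since $D<1$ and $\alpha\le\beta\le\Fb(-u)$. Maximizing over the remaining parameters gives the following (proof in Appendix~\ref{app:main}).

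\begin{corollary}\label{cor:main}
Fix $\alpha\in(0,1]$ and $c\ge1$.
\begin{enumerate}
\item Every instance has $\chi(\dyn)<1+1/\alpha$. The supremum equals $1+1/\alpha$, even if $h$ is the posterior mean of a correct prior.
\item For fixed $\mu$, the supremum over $h$ and $\F$ is $1+(1-\mu^c)/\alpha$.
\item For fixed $\mu$ and the posterior mean of a $\mathrm{Beta}(a,b)$ prior, the supremum over $\F$ is
\[
1+\frac{c\mu(1-\mu)}{\alpha(a+c\mu)}\,\Prob\big[\Bin(c-1,\mu)=\lfloor c\mu\rfloor\big].
\]
As $c\to\infty$, the second term is asymptotic to $\alpha^{-1}\sqrt{(1-\mu)/(2\pi\mu c)}$.
\end{enumerate}
\end{corollary}

The bad instances have two sources of revenue: rare enthusiasts and rare good reviews. Under $\random$ the platform collects both. Under $\newest$ it can obtain new reviews quickly only by selling to ordinary customers, and it then gives up the enthusiasts' surplus.

\begin{example}
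Let $c=1$ and $\mu=0.01$, and let $h$ be the posterior mean of the correct prior $\mathrm{Beta}(0.0001,0.0099)$. Let $\Theta=0.99$ with probability $0.01$ and $\Theta=0$ otherwise. Then $\hb=0.01$, and the optimal revenue under $\newest$ is $r(\hb)=0.01$ by Lemma~\ref{lem:rev} below. Under $\random$, charging $0.99$ in every round earns $0.99\,(0.01+0.99\cdot0.01)>0.0197$. The CoNF exceeds $1.97$.
\end{example}

\subsection{Characterization of the Optimal Revenues}\label{sec:revenues}

For $\dyn$, part 2 of the next lemma is in \cite[Section 4.2]{BDL}. We give a pathwise proof that also covers $\hist$.

\begin{lemma}\label{lem:rev}
\begin{enumerate}
\item If the offsets are independent copies of a bounded random variable $A$, independent of all else, then $\newest$ earns $\E[(A+\hb)\Fb(A)]$.
\item For $\Pi\in\{\dyn,\hist\}$, we have $\Rev(\newest,\Pi)=r(\hb)$ and $\Rev(\random,\Pi)=\E\,r(H)$.
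\end{enumerate}
\end{lemma}

\begin{proof}
Reviews are independent of purchase decisions. We may therefore draw an i.i.d.\ $\Bern(\mu)$ sequence $(Y_k)_{k\in\mathbb Z}$ in advance and reveal $Y_k$ at the $k$-th sale, with $Y_0,Y_{-1},\dots$ as the initial pool. Under $\newest$, the $k$-th buyer has estimate $H_k=h(Y_{k-1}+\dots+Y_{k-c})$. If $K_T\le T$ sales occur by round $T$, then
\[
\sum_{t\le T}p_tI_t=\sum_{t\le T}(\theta_t+\hb)I_t+\sum_{k\le K_T}(H_k-\hb).
\]
The $H_k$ are i.i.d.\ with mean $\hb$ along each residue class modulo $c$. By the strong law, $\max_{K\le T}|\sum_{k\le K}(H_k-\hb)|=o(T)$ almost surely. This maximum is at most $T$, so its expectation is also $o(T)$. Since $\Theta_t$ is independent of $\theta_t$,
\[
\Rev(\newest,\rho)=\liminf_{T\to\infty}\frac1T\sum_{t\le T}\E\big[(\theta_t+\hb)\Fb(\theta_t)\big].
\]
This proves part 1. It also shows that no policy earns more than $r(\hb)$, and that a constant offset earns $r(\hb)$.

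Under $\random$, the expected revenue in round $t$ given the past and the display is at most $r(h(N_t))$. The monopoly price for that display attains it, and $h(N_t)$ is distributed as $H$.
\end{proof}

From now on we write
\begin{equation}\label{eq:chi}
\chi=\chi(\dyn)=\chi(\hist)=\frac{\E\,r(H)}{r(\hb)} .
\end{equation}

\subsection{Matching Upper and Lower Bounds (Proof of Theorem~\ref{thm:main})}\label{sec:proof}

The upper bound comes from controlling the slope of $r$. The lower bound comes from a distribution whose revenue function is almost flat up to $\hb$ and as steep as possible after it.

\begin{lemma}\label{lem:slope}
For $0\le x\le x'$, we have $\alpha x\le r(x)\le r(x')\le r(x)+(x'-x)\,\Prob[\Theta+x'>0]$.
\end{lemma}

\begin{lemma}\label{lem:extremal}
For each $\epsilon\in(0,\alpha)$ there is a distribution with the prescribed $\alpha$ and $\beta$ such that $r(\hb)=\alpha\hb$ and $r(x)\ge\alpha\hb+\beta(x-\hb)^+-\epsilon\hb$ for all $x\ge0$.
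\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H\le h(c)$, Lemma~\ref{lem:slope} gives $r(H)\le r(\hb)+\beta(H-\hb)^+$ and $r(\hb)\ge\alpha\hb$. By \eqref{eq:chi}, $\chi\le1+\beta D/\alpha$. The distribution of Lemma~\ref{lem:extremal} has $\chi\ge1+\beta D/\alpha-\epsilon/\alpha$, and $\epsilon$ can be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
The offset $0$ earns $\alpha x$, and $r$ is a maximum of non-decreasing functions. The last inequality is trivial if $r(x')=0$. Otherwise an optimal offset $\theta$ for $x'$ satisfies $\theta>-x'$, so $\Fb(\theta)\le\Prob[\Theta+x'>0]$. The claim follows from $r(x')=(\theta+x)\Fb(\theta)+(x'-x)\Fb(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $\Theta$ take the values
\[
\hb\,(\alpha/\epsilon-1),\qquad 0,\qquad -\hb\,(1-\alpha/\beta),\qquad -1
\]
with probabilities $\epsilon$, $\alpha-\epsilon$, $\beta-\alpha$ and $1-\beta$. This distribution has the prescribed $\alpha$ and $\beta$. At $x=\hb$, each of the first three values, used as an offset, earns exactly $\alpha\hb$. The fourth gives a negative price. Hence $r(\hb)=\alpha\hb$. For any $x\ge0$, the first offset earns at least $\alpha\hb-\epsilon\hb$ and the third earns $\alpha\hb+\beta(x-\hb)$.
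\end{proof}

We will also use the following consequence of Lemmas~\ref{lem:rev} and~\ref{lem:slope}:
\begin{equation}\label{eq:sum}
\Rev(\random,\hist)\le r(0)+\hb .
\end{equation}

\section{The Exact Cost of Newest First for Regular Valuations}\label{sec:reg}

The distribution in Lemma~\ref{lem:extremal} is discrete, so one may hope that standard shape assumptions lower the cost. This section determines by how much. Fix $\lambda\in[0,1]$. Formulas at $\lambda=0$ are read as limits, and $0^0=1$. Let $W\ge0$ have survival function $\Gamma(u)=(1+\lambda u)^{-1/\lambda}$.

\begin{definition}
$\F$ is \emph{$\lambda$-regular} if $\Theta$ is distributed as $\varphi(W)$ for a continuous, concave, non-decreasing function $\varphi:[0,\infty)\to\mathbb R$.
\end{definition}

For continuous distributions this is the usual condition that $\Fb^{-\lambda}$ is convex on the support, or that $\log\Fb$ is concave when $\lambda=0$ \cite{SS,GPZ}. Indeed, $\varphi$ is the inverse of $(\Fb^{-\lambda}-1)/\lambda$.

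Define $u_\alpha$ by $\Gamma(u_\alpha)=\alpha$, so that $1+\lambda u_\alpha=\alpha^{-\lambda}$. For $y\in\mathbb R$, let $R(y)=\sup_{u\ge0}(u+y)\Gamma(u)$. This function is convex and positive. The derivative of $(u+y)\Gamma(u)$ in $u$ has the sign of
\begin{equation}\label{eq:foc}
1-y-(1-\lambda)u .
\end{equation}
It follows that
\begin{equation}\label{eq:R}
R(y)=y\quad\text{for }y\ge1,\qquad R(y)=\Big(\frac{1-\lambda}{1-\lambda y}\Big)^{(1-\lambda)/\lambda}\quad\text{for }y<1 .
\end{equation}

\subsection{Worst-Case Cost in Each Regularity Class}

\begin{theorem}\label{thm:reg}
Fix $c$, $\mu$, $h$, $\lambda$ and $\alpha$, and let $U=H/\hb$. Over all $\lambda$-regular $\F$ with $\Fb(0)=\alpha$,
\[
\sup_{\F}\chi=\sup_{v>0}\frac{\E\,R(vU-u_\alpha)}{R(v-u_\alpha)} .
\]
The supremum is approached by continuous distributions with bounded support.
\end{theorem}

For $\lambda=1$ we have $R(y)=\max(1,y)$ and $u_\alpha=1/\alpha-1$, and the choice $v=1/\alpha$ gives $1+D/\alpha$. Thus Myerson regularity alone does not lower the worst case for any belief distribution. Every stronger regularity condition lowers the overall constant.

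\begin{theorem}\label{thm:const}
For every $c$, $\lambda$ and $\alpha$, the supremum of $\chi$ over instances with $\lambda$-regular $\F$ and $\Fb(0)=\alpha$ is the constant $C(\lambda,\alpha)$ in \eqref{eq:C}. This remains true if $h$ must be the posterior mean of a correct prior.
\end{theorem}

Both proofs use the following description of $r$.

\begin{lemma}\label{lem:quantile}
If $\Theta=\varphi(W)$ is $\lambda$-regular and $\Fb(0)=\alpha$, then $\varphi(u_\alpha)\ge0$ and, for $x\ge0$,
\[
r(x)=\sup_{u\ge0}\,(\varphi(u)+x)\Gamma(u).
\]
\end{lemma}

\begin{proof}
If $\varphi(u_\alpha)<0$, then $\varphi$ is negative on $[0,u]$ for some $u>u_\alpha$, which forces $\Fb(0)<\alpha$. So $\varphi(u_\alpha)\ge0$, and the supremum is non-negative. Since $\Fb(\varphi(u))\ge\Gamma(u)$ and $r\ge0$, the supremum is at most $r(x)$. Conversely, take an offset $\theta$ with positive revenue, and let $u$ be the least point with $\varphi(u)\ge\theta$. Then $\Fb(\theta)=\Gamma(u)$, so $\theta$ earns at most $(\varphi(u)+x)\Gamma(u)$.
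\end{proof}

\subsection{Reduction to One Parameter (Proof of Theorem~\ref{thm:reg})}

The idea is to replace $\varphi$ by an affine function that lies above it and does not increase $r(\hb)$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\emph{Upper bound.} By Lemma~\ref{lem:quantile}, $\varphi(u)\le r(\hb)/\Gamma(u)-\hb$ for all $u\ge0$. The left side is concave, and the right side is convex because $\lambda\le1$. Some affine function therefore lies between them:
\begin{equation}\label{eq:sandwich}
\varphi(u)\le su+\ell\le r(\hb)/\Gamma(u)-\hb\qquad\text{for all }u\ge0 .
\end{equation}
We have $s\ge0$ because $\varphi$ is bounded below, and $su_\alpha+\ell\ge\varphi(u_\alpha)\ge0$.

If $s=0$, then $r(x)\le\ell+x$ and $r(\hb)\ge\ell+\hb$, so $\chi\le1$. The claimed supremum is at least $1$ by Jensen's inequality, so this case is done.

Suppose that $s>0$, and put $y=(\hb+\ell)/s$. The two inequalities in \eqref{eq:sandwich} give $r(x)\le sR((x+\ell)/s)$ and $r(\hb)\ge sR(y)$. Hence
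\[
\chi\le\frac{G(\hb/s)}{R(y)},\qquad\text{where}\quad G(k)=\E\,R\big(y+k(U-1)\big).
\]
The function $G$ is convex. Since $\E U=1$, Jensen's inequality shows that it is minimized at $k=0$, so it is non-decreasing on $[0,\infty)$. Let $v=y+u_\alpha$. The inequality $su_\alpha+\ell\ge0$ says that $v\ge\hb/s$. Therefore
\[
\chi\le\frac{G(v)}{R(y)}=\frac{\E\,R(vU-u_\alpha)}{R(v-u_\alpha)} .
\]

\emph{Lower bound.} Fix $v>0$ and put $s=\hb/v$. For $M>0$ let $\varphi_M(u)=sM(1-e^{-(u-u_\alpha)/M})$. This function is bounded, concave and strictly increasing, and it vanishes at $u_\alpha$. So $\varphi_M(W)$ is continuous, bounded and $\lambda$-regular, with $\Fb(0)=\alpha$. Moreover $\varphi_M(u)\le s(u-u_\alpha)$, with pointwise convergence as $M\to\infty$. By Lemma~\ref{lem:quantile}, $r(x)\to sR(x/s-u_\alpha)$ for each $x\ge0$. Now apply \eqref{eq:chi}.
\end{proof}

\subsection{The Optimal Constant (Proof of Theorem~\ref{thm:const})}

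Let $m=R(-u_\alpha)$ and $u^\star=u_\alpha+m$. By \eqref{eq:R}, $m=\alpha^{1-\lambda}(1-\lambda)^{(1-\lambda)/\lambda}\in(0,1]$. Hence
\begin{equation}\label{eq:ustar}
1/\Gamma(u^\star)=(\alpha^{-\lambda}+\lambda m)^{1/\lambda}=C(\lambda,\alpha).
\end{equation}
The upper bound uses the monopoly \emph{revenue} $r(0)$ as an offset.

\begin{lemma}\label{lem:hedge}
If $\F$ is $\lambda$-regular and $\Fb(0)=\alpha$, then $\Fb(r(0))\ge1/C(\lambda,\alpha)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
By Lemma~\ref{lem:hedge}, $r(\hb)\ge(r(0)+\hb)/C(\lambda,\alpha)$. Together with \eqref{eq:sum}, this gives $\chi\le C(\lambda,\alpha)$.

For the lower bound, take the posterior mean of the correct prior with $a=\mu^2$ and $b=\mu(1-\mu)$, and let $\mu\to0$. Then $\hb=\mu$, and $U=\mu/(c+\mu)$ with probability $(1-\mu)^c$. So $U\to0$ in probability while $\E U=1$. The function $R(y)-y$ is continuous and bounded on $[-u_\alpha,\infty)$. For fixed $v>0$ it follows that
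\[
\E\,R(vU-u_\alpha)\longrightarrow(v-u_\alpha)+\big(R(-u_\alpha)+u_\alpha\big)=v+m .
\]
Choose $v=\alpha^{-\lambda}-(1-\lambda)m$, which is positive because $(1-\lambda)m<1$. Then $y=v-u_\alpha$ equals $1-(1-\lambda)u^\star$. By \eqref{eq:foc}, $u^\star$ attains the supremum that defines $R(y)$, so $R(v-u_\alpha)=(v+m)\Gamma(u^\star)$. The ratio in Theorem~\ref{thm:reg} thus tends to $1/\Gamma(u^\star)=C(\lambda,\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
We claim that $\varphi(u)\Gamma(u)\le\varphi(u^\star)$ for all $u\ge0$. For $u\le u^\star$ this holds because $\varphi(u)\le\varphi(u^\star)$ and $\varphi(u^\star)\ge0$. For $u>u^\star$, concavity and $\varphi(u_\alpha)\ge0$ give $\varphi(u)\le\varphi(u^\star)(u-u_\alpha)/m$. The claim follows since $(u-u_\alpha)\Gamma(u)\le m$ by the definition of $m$.

By Lemma~\ref{lem:quantile}, $r(0)\le\varphi(u^\star)$. Hence $\Fb(r(0))\ge\Gamma(u^\star)$, and \eqref{eq:ustar} finishes the proof.
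\end{proof}

\section{Robustness of the Optimal Constants}\label{sec:robust}

Throughout this section, $C$ denotes $1+1/\alpha$ for general $\F$ and $C(\lambda,\alpha)$ for $\lambda$-regular $\F$. We call $h$ \emph{affine} if $h(n)=h(0)+\delta n$ for some $\delta>0$. The posterior mean is affine, and so is every $h$ when $c=1$.

\subsection{The Platform Need Not Know the Quality}

Let $\theta^\star\ge0$ satisfy $\theta^\star\Fb(\theta^\star)=r(0)$. For general $\F$, the policy $\rho^\circ$ uses the offset $\theta^\star$ with probability $\alpha/(1+\alpha)$ and the offset $0$ otherwise, independently across rounds. For $\lambda$-regular $\F$, it always uses the offset $r(0)$. Neither version depends on $\mu$.

\begin{theorem}\label{thm:oblivious}
For every instance, $\Rev(\newest,\rho^\circ)\ge(r(0)+\hb)/C\ge\Rev(\random,\hist)/C$.
\end{theorem}

\begin{proof}
Apply part 1 of Lemma~\ref{lem:rev}. For general $\F$, the revenue is at least
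\[
\frac{\alpha}{1+\alpha}\,r(0)+\frac{1}{1+\alpha}\,\alpha\hb=\frac{r(0)+\hb}{1+1/\alpha}.
\]
For $\lambda$-regular $\F$ it is $(r(0)+\hb)\Fb(r(0))$, and Lemma~\ref{lem:hedge} applies. The second inequality is \eqref{eq:sum}.
\end{proof}

\subsection{The Quality Need Not Be Stationary}

Let the quality in round $t$ be $\mu_t\in[0,1]$, so that $X_t\sim\Bern(\mu_t)$ given the quality path. The path may be random, but it is independent of the customers' idiosyncratic valuations and of the platform's randomization. Assume only that $\frac1T\sum_{t\le T}\E\mu_t$ converges to some $\overline\mu\in(0,1)$. As in \cite[Section 5]{BDL}, $\random$ displays independent $\Bern(\overline\mu)$ reviews. The two-state model of that section is a special case.

\begin{theorem}\label{thm:nonstat}
If $h$ is affine, all upper bounds on $\chi$ in Sections~\ref{sec:main} and~\ref{sec:reg} hold with $\overline\mu$ in place of $\mu$. Theorem~\ref{thm:oblivious} holds as well.
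\end{theorem}

\begin{proof}
The revenue of $\random$ is the same as in the stationary model with quality $\overline\mu$. It therefore suffices to prove part 1 of Lemma~\ref{lem:rev}, with $\hb=h(0)+\delta c\overline\mu$.

With i.i.d.\ offsets $A_t$, the indicators $I_t$ are i.i.d.\ with mean $q=\E\Fb(A)$ and are independent of $(X_t)$. Under $\newest$, each review is read by exactly the next $c$ buyers. Hence $\sum_{t\le T}I_tN_t$ and $c\sum_{t\le T}I_tX_t$ differ by at most $c^2$. Since $p_t=A_t+h(0)+\delta N_t$, the revenue is
\[
\E[A\Fb(A)]+q\,h(0)+\delta c\,q\,\overline\mu=\E[(A+\hb)\Fb(A)].\qedhere
\]
\end{proof}

\subsection{The Benchmark Need Not Be Random}

We return to constant quality. A \emph{window ordering} $\sigma^{(w,\psi)}$ is given by $w\ge c$ and a distribution $\psi$ on $c$-element subsets of $\{1,\dots,w\}$. In each round it draws $S\sim\psi$ independently and displays the $i$-th newest review for each $i\in S$. At a fixed price, no window ordering beats $\random$ \cite[Appendix E]{BDL}, and this is why $\random$ serves as the benchmark. The argument does not carry over to dynamic prices (proof in Appendix~\ref{app:robust}).

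\begin{proposition}\label{prop:pinned}
For every $M$, there are an instance with $c=2$ and $\alpha=1$ and a window ordering $\sigma$ such that $\Rev(\sigma,\dyn)>M\cdot\Rev(\random,\dyn)$.
\end{proposition}

That instance uses a strongly convex-shaped $h$. For affine $h$, our constants hold against the whole class.

\begin{theorem}\label{thm:window}
If $h$ is affine, then every window ordering $\sigma$ satisfies
\[
\Rev(\sigma,\dyn)\le r(0)+\hb\le C\cdot\Rev(\newest,\dyn).
\]
\end{theorem}

\begin{proof}
The second inequality follows from Theorem~\ref{thm:oblivious} and Lemma~\ref{lem:rev}. For the first, fix a policy in $\dyn$. Let $z\in\{0,1\}^w$ list the $w$ newest reviews, and let $q(z_S)$ be the purchase probability when $z_S$ is displayed. Put $\qb(z)=\sum_S\psi(S)q(z_S)$.

If $\qb$ vanishes at some window, the chain is eventually absorbed and the revenue is zero. Otherwise, let $\E_0$ denote expectation over i.i.d.\ $\Bern(\mu)$ windows. By Fact~\ref{fact:slow}, the stationary distribution has density $\kappa/\qb$ with respect to this product measure, where $1/\kappa=\E_0[1/\qb]$.

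Write each price as $\theta_t+h(0)+\delta N_t$. The first two terms contribute at most $r(0)+h(0)$ per round. It remains to show that the long-run average of $I_tN_t$ is at most $c\mu$.

Fix a position $i$ with $\psi_i=\Prob[i\in S]>0$. Split $\qb=q_i^{\rm in}+q_i^{\rm out}$ according to whether $i\in S$. Then $q_i^{\rm in}\le\psi_i$, and $q_i^{\rm out}$ does not depend on $z_i$. Sales at which review $i$ is displayed and is positive occur at rate
\[
\kappa\,\E_0\Big[\frac{z_i\,q_i^{\rm in}}{q_i^{\rm in}+q_i^{\rm out}}\Big]
\le\kappa\,\E_0\Big[\frac{z_i\,\psi_i}{\psi_i+q_i^{\rm out}}\Big]
=\kappa\mu\,\E_0\Big[\frac{\psi_i}{\psi_i+q_i^{\rm out}}\Big]
\le\kappa\mu\psi_i\,\E_0\Big[\frac1{\qb}\Big]=\mu\psi_i .
\]
Summing over $i$ and using $\sum_i\psi_i=c$ completes the proof.
\end{proof}

\section{Cost of Newest First under Self-Selection Bias}\label{sec:ss}

So far a review has revealed only $X_t$. Now a buyer leaves the rating $g(\Theta_t+X_t)$, where $g$ is non-decreasing. We assume that $g(\Theta+X)$ takes finitely many values, each with positive probability, and that the initial pool consists of such values. The estimate $h$ is a real-valued non-decreasing function of the displayed ratings. The coarse-ratings model of \cite[Section 6.4]{BDL} corresponds to $c=1$ with $g$ and $h$ the identity.

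The pool of reviews now depends on who buys. The ordering $\random$ displays independent draws from a \emph{steady-state pool} $\nu$. This is a distribution such that, when the displayed ratings are i.i.d.\ from $\nu$, a buyer's rating again has distribution $\nu$. Without self-selection, $\nu=\Bern(\mu)$. We take this fixed point as the definition and do not study how a finite pool approaches it. It is unique in each result below.

\subsection{Existence of the Cost at a Fixed Price}

For $c=1$, let $q(z)=\Fb(p-h(z))$ be the purchase probability after reading the rating $z$.

\begin{theorem}\label{thm:ss-exists}
Let $c=1$, and let $p>0$ be a fixed price with $q(z)>0$ for every rating $z$. Then $\Rev(\random,p)\ge\Rev(\newest,p)$. The inequality is strict unless $q$ is constant on the ratings that buyers leave.
\end{theorem}

\begin{proof}
Let $K(z,z')$ be the probability that a customer who reads $z$ buys and leaves $z'$. Let $z^+$ be the highest rating, and let $\mathcal Z=\{z':K(z^+,z')>0\}$. Since $h$ is non-decreasing, every rating left by a buyer lies in $\mathcal Z$. The events $\{\Theta\ge p-h(z)\}$ and $\{g(\Theta+1)\ge z^+\}$ are nested and have positive probability, so $K(z,z^+)>0$ for all $z$. Thus $K$ is irreducible on $\mathcal Z$.

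A steady-state pool satisfies $\nu K=\Lambda\nu$, where $\Lambda$ is the purchase rate under $\random$. By the Perron--Frobenius theorem, $\nu$ exists, is unique, and is positive on $\mathcal Z$.

Under $\newest$, successive ratings form a Markov chain with kernel $K(z,z')/q(z)$. Let $\pi$ be its stationary distribution. By Fact~\ref{fact:slow}, the purchase rate is $1/\E_\pi[1/q]$.

Let $(Z,Z')$ be two successive states of this chain in stationarity, and put
\[
\xi=q(Z)\,\frac{\nu(Z)}{\pi(Z)}\,\frac{\pi(Z')}{\nu(Z')} .
\]
Then $\E\xi=\sum_{z,z'}\nu(z)K(z,z')\pi(z')/\nu(z')=\Lambda$. Since $Z$ and $Z'$ have the same distribution, $\E\log\xi=\E_\pi\log q$. Two applications of Jensen's inequality give
\[
\Lambda\ge\exp(\E_\pi\log q)\ge\frac1{\E_\pi[1/q]} .
\]
The first is the Friedland--Karlin inequality \cite{FK}. The second is strict unless $q$ is constant on $\mathcal Z$.
\end{proof}

The restriction to one review cannot be removed (proof in Appendix~\ref{app:ss}).

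\begin{proposition}\label{prop:ss-reverse}
There is an instance with self-selection, $c=2$ and a fixed price $p$ for which $\Rev(\newest,p)>\Rev(\random,p)$.
\end{proposition}

\subsection{Dynamic Pricing No Longer Bounds the Cost}

Under $\newest$ with $c=1$, an enthusiast's review influences at most one sale. Under $\random$, a platform that sells mostly to enthusiasts keeps its pool small and favorable, and each such review influences many sales.

\begin{theorem}\label{thm:ss-unbounded}
For every $\epsilon\in(0,1)$, there is an instance of the coarse-ratings model with $\Theta\ge0$ in which $\Rev(\newest,\hist)\le3$ while $\random$ earns at least $\epsilon^{-1/2}$ at a fixed price.
\end{theorem}

\begin{proof}
Let $\Theta=1/\epsilon$ with probability $\epsilon$ and $\Theta=0$ otherwise, so that $\E\Theta=1$. A buyer pays at most $\Theta_t$ plus the displayed rating. Under $\newest$, each rating is displayed at no more than one sale. Apart from the initial rating, the revenue up to round $T$ is therefore at most $\sum_{t\le T}(2\Theta_t+X_t)$. This has mean at most $3T$.

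Under $\random$, set $p=1/\epsilon$. High types always buy. Low types leave ratings $0$ or $1$, and they buy exactly when the displayed rating comes from a high type. Let $y$ be the share of high types in the pool. The purchase rate is $\Lambda=\epsilon+(1-\epsilon)y\ge y$. The steady-state condition is $y\Lambda=\epsilon$, which has a unique solution $y\in(0,1]$. Hence $\Lambda^2\ge\epsilon$, and the revenue $\Lambda/\epsilon$ is at least $\epsilon^{-1/2}$.
\end{proof}

\section{Conclusions}

We have determined the worst-case Cost of Newest First under dynamic pricing for every belief distribution, every mass of negative valuations and every regularity class. The resulting constants require no knowledge of the quality, and for affine estimates they require no stationarity. They do require that ratings be free of self-selection.

Three questions remain open. First, for affine $h$, is $\random$ at least as good as every window ordering under dynamic pricing? Theorem~\ref{thm:window} gives only the worst-case constants against this class, and a positive answer would extend Theorem~\ref{thm:main} to it. Second, what is the worst case when quality changes over time and $h$ is not affine? Third, does a monotone hazard rate restore a constant bound in the coarse-ratings model?

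\appendix

\section{Supplementary material for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, the supremum over $\F$ with $\Fb(0)=\alpha$ is $1+D/\alpha$. It remains to evaluate $D$.

\emph{Part 2.} Since $H>0$ and $h(c)>\hb$, we have $D=\E(1-H/\hb)^+<1-\mu^c$. Take $h(c)=1/2$ and $h(n)=\eta(n+1)$ for $n<c$. As $\eta\to0$, we get $\hb\to\mu^c/2$ and $D\to1-\mu^c$.

\emph{Part 3.} For the posterior mean, $D=\E(N-c\mu)^+/(a+c\mu)$. Write $b_c(n)=\Prob[\Bin(c,\mu)=n]$. The identities $nb_c(n)=c\mu\,b_{c-1}(n-1)$ and $b_c(n)=\mu b_{c-1}(n-1)+(1-\mu)b_{c-1}(n)$ give
\[
(n-c\mu)\,b_c(n)=c\mu(1-\mu)\big(b_{c-1}(n-1)-b_{c-1}(n)\big).
\]
Summing over $n>c\mu$ yields de Moivre's formula $\E(N-c\mu)^+=c\mu(1-\mu)\,b_{c-1}(\lfloor c\mu\rfloor)$. The asymptotic statement follows from Stirling's formula.

\emph{Part 1.} The strict inequality follows from $D<1$. Take the correct prior with $a=\mu^2$ and $b=\mu(1-\mu)$. For $\mu<1/c$, part 3 gives $D=c(1-\mu)^c/(c+\mu)$, which tends to $1$ as $\mu\to0$.
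\end{proof}

\section{Supplementary material for Section~\ref{sec:robust}}\label{app:robust}

\begin{proof}[Proof of Proposition~\ref{prop:pinned}]
Fix $w\ge3$. The ordering displays the newest review together with one uniformly random review from positions $2,\dots,w$. For small $\mu$, let $\epsilon=\sqrt\mu$ and $(h(0),h(1),h(2))=(\mu^3,2\mu^3,1/2)$. Let $\Theta=\mu^3$ with probability $\epsilon$ and $\Theta=0$ otherwise. By \eqref{eq:sum}, $\random$ earns at most $\mu^2/2+3\mu^3$.

Use the offset $\mu^3$ when exactly one displayed review is positive, and the offset $0$ otherwise. The purchase probabilities with $0$, $1$ and $2$ positive reviews are $1$, $\epsilon$ and $1$. In the notation of Theorem~\ref{thm:window}, $\qb\ge\epsilon$ everywhere and $\qb=1$ at the all-negative window. Hence $1/\kappa\le1+w\mu/\epsilon$.

Consider the windows whose positive reviews are the newest one and exactly one other. Their total probability under the product measure is $(w-1)\mu^2(1-\mu)^{w-2}$. A sale made in such a window has price $1/2$ with probability $1/(1+(w-2)\epsilon)$. All prices are positive, so Fact~\ref{fact:slow} shows that the revenue is at least
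\[
\frac{(w-1)\mu^2(1-\mu)^{w-2}}{2\,(1+w\mu/\epsilon)(1+w\epsilon)} .
\]
As $\mu\to0$, the ratio of this quantity to $\mu^2/2+3\mu^3$ tends to $w-1$. Take $w>M+1$.
\end{proof}

\section{Supplementary material for Section~\ref{sec:ss}}\label{app:ss}

\begin{proof}[Proof of Proposition~\ref{prop:ss-reverse}]
Let $\Theta$ equal $3$, $1/2$ and $1/4$ with probabilities $110/121$, $10/121$ and $1/121$. A buyer leaves a positive rating if $\Theta+X\ge3$ and a negative rating otherwise. Let $h(n)=(n+1)/4$ and $p=1$.

The highest type always buys and rates positively. The other two types rate negatively. They buy after reading at least one and at least two positive ratings, respectively. So the purchase probabilities with $0$, $1$ and $2$ positive ratings are $110/121$, $120/121$ and $1$.

Under $\newest$, write a state with the newest rating first. The balance equations are
\[
\pi_{10}=\tfrac1{10}\pi_{11},\qquad \pi_{00}=\tfrac1{11}\pi_{01},\qquad \tfrac{12}{11}\pi_{10}=\pi_{01}+\pi_{00}.
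\]
They give $(\pi_{11},\pi_{10},\pi_{01},\pi_{00})=(110,11,11,1)/133$. The purchase rate is $\frac{110}{121}\big(1+\frac{13}{133}\big)$.

Under $\random$, let $x$ be the ratio of negative to positive ratings in the pool. Positive ratings arrive at rate $110/121$, so the purchase rate is $\frac{110}{121}(1+x)$. A displayed rating is positive with probability $1/(1+x)$, and the steady-state condition becomes
\[
f(x):=x(1+x)^2-\tfrac1{10}-\tfrac{2}{11}x=0 .
\]
The function $f$ is convex on $[0,\infty)$ and $f(0)<0$, so it has exactly one positive root. Finally,
\[
110\cdot133^3\cdot f(13/133)=30{,}481{,}880-30{,}478{,}147>0 .
\]
The root is therefore below $13/133$, and $\newest$ earns strictly more, although by a small margin.
\end{proof}

\end{document}
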